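\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{{\mathbb Z}}

\title{Deformation classes of Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Kodaira fibration is a holomorphic submersion from a compact complex surface onto a curve, with connected fibres which are not all isomorphic. Catanese has asked whether the surfaces with the same fundamental group and Euler number as a given Kodaira fibred surface form a single deformation class, up to complex conjugation. We show that they need not: for each $g\geq 74$ and each $N$ there are $N$ Kodaira fibrations of fibre genus $g$ which are isomorphic as oriented smooth bundles, although none of the $N$ surfaces is deformation equivalent to another or to the conjugate of another. They are distinguished by the divisibility of a class in the second homology of the monodromy group. The torsion required in this homology group is obtained from Jones's method of realising finite abelian groups as automorphism groups of Beauville surfaces.
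\end{abstract}

\section{Introduction}

A Kodaira fibration $f:S\to B$ is a holomorphic map from a compact complex surface onto a curve which is a differentiable fibre bundle, with connected fibres, but not a holomorphic one. The first examples were branched coverings of products of curves, due to Kodaira~\cite{Kod} and Atiyah~\cite{Ati}. These surfaces are aspherical and of general type, and much of their structure is determined by their topology. Kas~\cite{Kas} and Jost and Yau~\cite{JY} studied their deformations, and Kotschick~\cite{Kot} and Hillman~\cite{Hil} showed that any complex surface with the same fundamental group and Euler number as $S$ is fibred in the same way. Catanese~\cite[Question~9]{Cat17} has asked whether these surfaces always form a connected component of the moduli space, or the union of a component and its complex conjugate; see also the discussion of weak rigidity in~\cite{Cat15}. The closest earlier result is positive: Catanese and Rollenske~\cite{CR} proved a statement of this kind for standard double \'etale Kodaira fibrations. Here we show that in general the answer is negative, and that there is no bound on the number of components, even when the fibre genus is fixed.

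Diffeomorphic surfaces of general type which are not deformation equivalent were first found by Manetti~\cite{Man}, and simply connected examples were given by Catanese and Wajnryb~\cite{CW}. The aspherical examples of Kharlamov and Kulikov~\cite{KK} and of Catanese~\cite{Cat03} consist of a surface and its complex conjugate, a possibility which the above question allows. Our main result, Theorem~6.4, gives arbitrarily many deformation classes on one aspherical manifold, no two of them conjugate. It holds for every fibre genus $g\geq 74$, and for various smaller values starting with $g=14$.

The fibration $f$ corresponds to a holomorphic map from $B$ to the quotient of Teichm\"uller space by the monodromy group $\Gamma$, so it determines a class $\beta\in H_2(\Gamma)$. If the genus of $B$ is large compared with $\beta$ then this map must be a multiple covering of its image. Under a suitable condition on $\beta$, involving a prime $p$, the image singles out one solution $\rho$ of the equation $p\rho=\beta$, and we show in Section~3 that $\rho$ is unchanged by deformation. On the other hand, by a theorem of Livingston~\cite{Liv} and Zimmermann~\cite{Zim}, the smooth bundle depends only on $\Gamma$ and $\beta$ once enough trivial handles have been added to its base. It is therefore sufficient to find a class $\beta$ for which many solutions $\rho$ are represented by curves, and are divisible by different powers of $p$. (Catanese~\cite{Cat86} used the divisibility of the canonical class to separate components of moduli spaces, but our diffeomorphisms preserve that class.)

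For this we need to prescribe a direct summand of the torsion in $H_2(\Gamma)$, and we use an idea of Jones~\cite{Jon}. He showed that the centre of a finite group $G$, acting on just one of the two curves, gives a group of automorphisms of a Beauville surface $(C_1\times C_2)/G$, and that every finite abelian group arises in this way if one takes $G$ to be a product of mutually orthogonal special linear groups. In Section~5 we apply this construction to unramified coverings of two fixed curves, and factor out the action of the centre, which then reappears as torsion in the homology of the quotient surface. An iterated Kodaira construction, described in Section~4, allows us to transfer this torsion to a monodromy group without changing the fibre genus.

\section{Kodaira fibrations and monodromy groups}

Homology and cohomology will have integer coefficients unless stated otherwise. A {\sl family of curves\/} is a proper holomorphic submersion between complex manifolds with connected fibres of dimension~$1$. Thus a {\sl Kodaira fibration\/} is a family of curves $f:S\to B$ over a compact connected curve, with fibres which are not all isomorphic. We denote the genera of the fibre and the base by $g$ and $b$. Then $g\geq 3$ and $b\geq 2$, and $S$ is a minimal surface of general type, with Euler number $4(g-1)(b-1)$ (see~\cite[\S2]{CR}).

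Two minimal surfaces of general type are {\sl deformation equivalent\/} if they lie in the same connected component of the moduli space. Equivalently, they are joined by a finite chain of surfaces in which any two consecutive terms are fibres of a proper holomorphic submersion over the unit disc $\Delta$.

Let $\Pi_g$ be the fundamental group of a closed orientable surface of genus $g\geq 2$, and let $\Mod_g$ and $\Mod_{g,1}$ be its mapping class groups without and with a marked point. Let $\Mod_g[3]$ be the kernel of the action of $\Mod_g$ on first homology mod~$(3)$. We will use the following standard facts (see~\cite{ACG, FM}).
\begin{description}
\item[\rm(a)] A non-identity automorphism of a curve of genus $g\geq 2$ acts nontrivially on its first homology mod~$(3)$. Hence each subgroup $\Gamma\leq\Mod_g[3]$ acts freely on the Teichm\"uller space ${\cal T}_g$, and $\M_\Gamma:={\cal T}_g/\Gamma$ is an aspherical complex manifold with fundamental group $\Gamma$. It is an unramified covering, possibly of infinite degree, of the quasiprojective variety $\M:={\cal T}_g/\Mod_g[3]$.
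\item[\rm(b)] There is a universal family of curves over $\M_\Gamma$. A family of curves of genus $g$ over a connected manifold $V$, with a marking of one fibre for which the monodromy group is $\Gamma$, is the pull-back of this family by a holomorphic {\sl classifying map\/} $V\to\M_\Gamma$, and this map induces the monodromy homomorphism $\pi_1(V)\to\Gamma$.
\item[\rm(c)] Pushing the marked point around loops gives Birman's exact sequence
\[1\to\Pi_g\to\Mod_{g,1}\to\Mod_g\to 1.\]
\end{description}

In particular, Kodaira fibrations with monodromy group $\Gamma\leq\Mod_g[3]$ correspond to non-constant holomorphic maps $\mu:B\to\M_\Gamma$ which are surjective on fundamental groups. We will call
\[\beta=\mu_*[B]\in H_2(\M_\Gamma)=H_2(\Gamma)\]
the {\sl class\/} of such a fibration. We also need the topological characterisation mentioned in the Introduction (see~\cite{Kot}, or~\cite[Theorem~8]{Cat17}):

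\begin{prop}
Let $S$ be a compact complex surface with Euler number $4(g-1)(b-1)$, where $g, b\geq 2$, and with an exact sequence $1\to\Pi_g\to\pi_1(S)\to\Pi_b\to 1$. Then this sequence is induced by a family of curves $S\to B$ of genus $g$ over a curve $B$ of genus $b$. \hfill$\square$
\end{prop}

\section{A deformation invariant}

Throughout this section $f:S\to B$ is a Kodaira fibration with monodromy group $\Gamma\leq\Mod_g[3]$, classifying map $\mu$ and class $\beta$.

\subsection{Multiplicity and height}

The image $E=\mu(B)$ is an irreducible compact analytic curve in $\M_\Gamma$. Let us call the degree $e$ of the map $B\to E$ the {\sl multiplicity\/} of $f$, so that $\beta=e[E]$. If a prime $p$ divides $e$ we define the {\sl root\/} of $f$ to be
\begin{equation}\label{root}
\rho(f)=\frac{e}{p}\,[E]\in H_2(\Gamma),
\end{equation}
so that $p\rho(f)=\beta$, and we define the {\sl height\/} of $f$ to be
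\[h_p(f)=\sup\{i\geq 0\mid \rho(f)\in p^iH_2(\Gamma)\}.\]

A change of marking replaces $\Gamma$ with a conjugate $\Gamma'$, and composes $\mu$ with a biholomorphic map $\M_\Gamma\to\M_{\Gamma'}$. Similarly, the classifying map of the complex conjugate fibration $\overline f:\overline S\to\overline B$ is obtained by reversing the orientation of $B$ and composing $\mu$ with an antiholomorphic diffeomorphism $\M_\Gamma\to\M_{\Gamma'}$, induced by an orientation-reversing mapping class. In either case the degree onto the image is unchanged, and $[E]$ is carried, up to sign, to the class of the new image by an isomorphism of homology groups. Thus we have:

\begin{lemma}
The multiplicity and the height of $f$ are independent of the marking, and are equal to those of $\overline f$. \hfill$\square$
\end{lemma}

Now let us fix a locally closed embedding of $\M$ in a projective space. The hyperplane class pulls back to $\M_\Gamma$, and we let $\deg\beta$ denote its value on $\beta$. This is a positive integer, since $\mu$ is holomorphic and non-constant.

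\begin{lemma}
If $b>(\deg\beta)^2$ then $f$ has multiplicity $e>1$.
\end{lemma}

\noindent{\sl Proof.} Suppose that $e=1$, so that $\mu$ is generically injective. The image of $B$ in $\M$ is a projective curve, of degree $d$ say. Its normalisation $A$ has genus $a\leq(d-1)(d-2)/2$, and if the induced map $B\to A$ has degree $k$ then $\deg\beta=kd$.

The fibre product $A\times_\M\M_\Gamma$ is an unramified covering of $A$, and $\mu$ factors through a non-constant holomorphic map from $B$ to one of its components. This map is surjective since $B$ is compact, and it is generically injective, so it is an isomorphism. Hence $B\to A$ is unramified, and
\[2b-2=k(2a-2)\leq kd(d-3)<(\deg\beta)^2.\]
This contradicts the hypothesis on $b$. \hfill$\square$

\subsection{Families of fibrations}

It is well known that a fibration over a curve of genus at least $2$ persists under deformation (see~\cite{Cat17, JY}). We include a proof of the form of this result which we need.

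\begin{lemma}
Let ${\cal S}\to\Delta$ be a proper holomorphic submersion with fibres $S_s$, where $S_0=S$. Then it is a composition ${\cal S}\to{\cal B}\to\Delta$ of two families of curves, the first of which restricts to $f$ on $S_0$.
\end{lemma}

\noindent{\sl Proof.} Each $S_s$ is diffeomorphic to $S$, so it has even first Betti number and is a K\"ahler surface. Its inclusion in $\cal S$ identifies $\pi_1(S_s)$ with $\pi_1({\cal S})=\pi_1(S)$. By Proposition~2.1 the exact sequence of fundamental groups given by $f$ is induced by a family of curves $f_s:S_s\to B_s$ for each $s$, and we take $f_0=f$.

The subgroup $f_s^*H^1(B_s)$ of $H^1(S_s)=H^1({\cal S})$ is independent of $s$, and for each $s$ it is a Hodge substructure. The holomorphic $1$-forms with classes in its complexification thus form a space of constant dimension $b$, so they form a holomorphic subbundle of the bundle of holomorphic $1$-forms on the surfaces $S_s$. Over a small disc $U\subset\Delta$ we can integrate a frame of this subbundle, starting from a section of ${\cal S}|_U\to U$. This gives a proper holomorphic map $\alpha$ over $U$ from ${\cal S}|_U$ to a family of complex tori. On each $S_s$ it is the composition of $f_s$ with an Abel--Jacobi embedding of $B_s$.

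It follows that $\alpha$ has constant rank $2$, and that its fibres are those of the maps $f_s$, so they are connected. By the rank theorem, each point of a fibre of $\alpha$ has a neighbourhood which is mapped submersively onto a smooth surface. The germ of this surface at the image point is locally constant along the fibre, and hence constant. Since $\alpha$ is proper, its image is therefore a smooth surface ${\cal B}_U$, and ${\cal S}|_U\to{\cal B}_U\to U$ are families of curves. The points of ${\cal B}_U$ correspond to the fibres of the maps $f_s$ for $s\in U$, so these surfaces glue together to give $\cal B$. \hfill$\square$

\subsection{Invariance of the height}

Let us call $f$ {\sl $p$-admissible\/}, for a prime $p$, if
\begin{description}
\item[\rm(i)] every positive integer $n$ such that $\beta\in nH_2(\Gamma)$ is a power of $p$, and
\item[\rm(ii)] $b>(\deg\beta)^2$ and $b>g$.
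\end{description}
These conditions depend only on $\Gamma$, $\beta$, $g$ and $b$. Since $\beta=e[E]$, they imply by Lemma~3.2 that $e$ is divisible by $p$, so the root and the height of $f$ are defined.

\begin{lemma}
In Lemma~3.3, suppose that $f$ is $p$-admissible. Then each $f_s:S_s\to B_s$ is a $p$-admissible Kodaira fibration, with the same monodromy group, class and root as $f$.
\end{lemma}

\noindent{\sl Proof.} Each inclusion $B_s\to{\cal B}$ is a homotopy equivalence, so the family ${\cal S}\to{\cal B}$ has a classifying map ${\cal B}\to\M_\Gamma$ extending $\mu$. Its restriction $\mu_s$ to $B_s$ is surjective on fundamental groups and represents $\beta$, and it is non-constant since $\beta\neq 0$. This proves everything except the assertion about the root.

Let $E_s=\mu_s(B_s)$, and let $e_s$ be the multiplicity of $f_s$. The maps $\mu_s$ together give a proper finite map $\Phi:{\cal B}\to\M_\Gamma\times\Delta$, whose image is an irreducible analytic surface. Let $W$ be the normalisation of this surface, so that $\Phi$ factors through a finite map $q:{\cal B}\to W$, of degree $m$ say. Outside an analytic subset of dimension at most $1$, each point of $\Phi({\cal B})$ has exactly $m$ inverse images in $\cal B$. This subset contains at most countably many of the curves $E_s\times\{s\}$, so $m=e_s$ for some $s$. Since $f_s$ is $p$-admissible, it follows that $p$ divides $m$.

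Let $t$ be the coordinate on $\Delta$, and let $W_s$ be the divisor of the function $t-s$ on $W$, with its multiplicities. The divisor of $t-s$ on $\cal B$ is $B_s$, and the norm of this function under $q$ is $(t-s)^m$, so $q_*B_s=mW_s$ as cycles. The image of the cycle $W_s$ in $\M_\Gamma$ is $k_sE_s$ for some integer $k_s$, and that of $B_s$ is $e_sE_s$. Hence
\[e_s=mk_s\quad\hbox{for all }s\in\Delta.\]
On a resolution of the singularities of $W$ the divisors of the functions $t-s$ are all homologous, since each is Poincar\'e dual to the pull-back of the positive generator of $H^2_c(\Delta)$. They push forward to the cycles $W_s$, so the class $\gamma=k_s[E_s]\in H_2(\Gamma)$ is independent of $s$. By~(\ref{root}) we have $\rho(f_s)=(m/p)\gamma$ for all $s$, as required. \hfill$\square$

\begin{prop}
Let $f:S\to B$ and $f':S'\to B'$ be $p$-admissible Kodaira fibrations with the same fibre genus $g$. If $S$ is deformation equivalent to $S'$ or to $\overline{S'}$ then $h_p(f)=h_p(f')$.
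\end{prop}

\noindent{\sl Proof.} First suppose that $S$ is deformation equivalent to $S'$. By applying Lemmas~3.3 and~3.4 along a chain of discs we obtain a Kodaira fibration $f'':S'\to B''$, with the same base genus $b$ as $f$, such that $h_p(f'')=h_p(f)$. The fibres of $f'$ have genus $g<b$, so $f''$ is constant on each of them. Both fibrations have connected fibres, so they differ only by an isomorphism $B'\to B''$, and Lemma~3.1 gives $h_p(f')=h_p(f'')$. In the second case the same argument gives $h_p(f)=h_p(\overline{f'})$, and this is equal to $h_p(f')$ by Lemma~3.1. \hfill$\square$

\section{Examples of monodromy groups}

In order to apply Proposition~3.5 we need groups $\Gamma$ for which many classes in $H_2(\Gamma)$ are represented by compact curves. These will be fundamental groups of aspherical projective surfaces.

\subsection{A branched covering construction}

The construction in the next lemma is due to Kodaira~\cite{Kod} and Parshin~\cite{Par}. The assertion about monodromy is a form of the Birman--Hilden property, known for coverings of this type (see~\cite{ALS, Win}).

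\begin{lemma}
Let $V$ be a connected aspherical projective manifold, and let ${\cal X}\to V$ be a family of curves of genus $h\geq 2$ with a section, such that the monodromy $\pi_1(V)\to\Mod_{h,1}$ is injective. Suppose that a fibre has a connected branched covering of genus $g$ whose ramification points are precisely the points over the marked point. Then there are a connected finite unramified covering $V'\to V$, a family of curves ${\cal X}'\to V'$ of genus $g$, and a finite holomorphic map ${\cal X}'\to{\cal X}\times_VV'$ over $V'$, such that the monodromy of ${\cal X}'$ embeds $\pi_1(V')$ in $\Mod_g[3]$.
\end{lemma}

\noindent{\sl Proof.} For each $v\in V$, consider the pairs consisting of a covering $F'\to F$ of the pointed fibre $(F,x)$ over $v$, of the given topological type, and a basis of $H_1(F',\Z/3\Z)$. They form finitely many isomorphism classes. Over a small ball around $v$ each pair extends uniquely to a holomorphic family of such pairs: the unramified covering of $F\setminus\{x\}$ extends over the complement of the section, and it is completed along the section by local models $(u,z)\mapsto(u,z^r)$. The isomorphism classes therefore form a finite unramified covering of $V$, and we take $V'$ to be a component of it. By~(a) the pairs have no non-identity automorphisms, so the local families glue to give ${\cal X}'$. The chosen bases show that its monodromy group lies in $\Mod_g[3]$.

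The monodromy of a non-identity element of $\pi_1(V')$ is represented by a homeomorphism $\psi'$ of $F'$ covering a homeomorphism $\psi$ of $(F,x)$. Since $V$ is aspherical, $\pi_1(V)$ is torsion-free, so the class of $\psi$ in $\Mod_{h,1}$ has infinite order. After an isotopy fixing $x$, which lifts to $F'$, we may thus assume that $\psi$ is a non-conformal Teichm\"uller map. Its quadratic differential has at worst a simple pole at $x$. At a point of ramification index $r\geq 2$ over $x$, the pull-back of this differential has order at least $-r+2(r-1)\geq 0$, so it is holomorphic on $F'$. Thus $\psi'$ is a non-conformal Teichm\"uller map from $F'$ to itself, and by Teichm\"uller's uniqueness theorem it is not homotopic to the identity. \hfill$\square$

\medskip

Suitable coverings are easily found. Let $n$ and $k$ be positive integers satisfying
\begin{equation}\label{range}
\frac{n}{4}\leq k\leq\frac{n-1}{2}.
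\end{equation}
Then $1\leq n-2k\leq n/2$, so there is a permutation of degree $n$ with $n-2k$ cycles and no fixed points. It is even, so it is a commutator in the symmetric group~\cite{Ore}. Let us map the first pair of standard generators of the free group $\pi_1(F\setminus\{x\})$ to permutations with this commutator, one further generator to an $n$-cycle, and the others to the identity. This gives a connected covering as required in Lemma~4.1, and by the Riemann--Hurwitz formula its genus is
\begin{equation}\label{genus}
g=n(h-1)+k+1.
\end{equation}

\subsection{Surfaces with injective monodromy}

Let $\cal G$ be the set of integers $4n+k+1$, where $n$ and $k$ satisfy~(\ref{range}). Its least element is $14$, given by $n=3$ and $k=1$. It contains every integer $g\geq 74$. To see this, take the greatest $n$ such that $4n+\lceil n/4\rceil+1\leq g$, so that $n\geq 17$, and put $k=g-4n-1$. Then
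\[\lceil n/4\rceil\leq k\leq 3+\lceil(n+1)/4\rceil.\]
The upper bound is $8=(n-1)/2$ if $n=17$, and it is at most $4+n/4\leq(n-1)/2$ if $n\geq 18$.

\begin{prop}
For each $g\in{\cal G}$ there is a connected aspherical smooth projective surface $Y_0$ with
\begin{itemize}
\item a family of curves of genus $g$ whose monodromy embeds $\pi_1(Y_0)$ in $\Mod_g[3]$, and
\item a finite holomorphic map $Y_0\to D_1\times D_2$, surjective on fundamental groups, where $D_1$ and $D_2$ are curves of genus at least $2$.
\end{itemize}
\end{prop}

\noindent{\sl Proof.} Let $C$ be a curve of genus $2$. By~(c) the family $C\times C\to C$, with the diagonal as its section, has injective monodromy in $\Mod_{2,1}$. We apply Lemma~4.1, taking $h=2$, $n=3$ and $k=1$ in~(\ref{genus}). This gives an unramified covering $T\to C$, a family $X\to T$ of curves of genus $5$ with injective monodromy, and a finite map $X\to T\times C$. The surface $X$ is projective and aspherical.

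Now consider the family $X\times_TX\to X$, again with the diagonal as its section. Its monodromy $\pi_1(X)\to\Mod_{5,1}$ maps the fundamental group of a fibre of $X\to T$ isomorphically onto the subgroup $\Pi_5$ in~(c). On the quotient groups it induces the monodromy $\pi_1(T)\to\Mod_5$, so it is injective. A second application of Lemma~4.1, with $h=5$, gives a finite unramified covering $X'\to X$ carrying a family of curves of genus $g$, whose monodromy embeds $\pi_1(X')$ in $\Mod_g[3]$.

The map $X'\to T\times C$ has non-zero degree, so the image of $\pi_1(X')$ has finite index in $\pi_1(T)\times\pi_1(C)$. It therefore contains $\pi_1(D_1)\times\pi_1(D_2)$ for some finite unramified coverings $D_1\to T$ and $D_2\to C$. We take $Y_0$ to be the covering of $X'$ corresponding to the inverse image of this subgroup, with the family pulled back from $X'$. \hfill$\square$

\section{Realising abelian groups as torsion}

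Our next aim is to find unramified coverings of $Y_0$ with prescribed direct summands in their homology. We will first do this for $D_1\times D_2$, using the groups employed by Jones in~\cite[\S5]{Jon}.

Following~\cite{Jon}, we call two groups {\sl mutually orthogonal\/} if they have no nontrivial common quotient. If mutually orthogonal finite groups are all quotients of one group, then so is their direct product~\cite[Lemma~5.3]{Jon}. We need this only for pairwise non-isomorphic nonabelian simple groups. The centre of $SL_d(q)$ is cyclic, of order $\gcd(d,q-1)$, and each positive integer occurs as this order for infinitely many values of $d$~\cite[Lemma~5.2]{Jon}. We also use the following results of Steinberg~\cite{Ste62, Ste81}:

\begin{prop}
If $d\geq 5$ then for each prime power $q$ the simple group $PSL_d(q)$ is generated by two elements, and its Schur multiplier $H_2(PSL_d(q))$ is isomorphic to the centre of $SL_d(q)$. \hfill$\square$
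\end{prop}

\begin{prop}
Let $D_1$ and $D_2$ be curves of genus at least $2$, and let $H$ be a finite abelian group. Then $D_1\times D_2$ has a connected finite unramified covering $Q=(C_1\times C_2)/G$ such that $H_2(Q)$ has a direct summand isomorphic to $H$.
\end{prop}

\noindent{\sl Proof.} Write $H$ as a direct product of cyclic groups $Z_1,\ldots,Z_r$. Choose groups $SL_{d_j}(q_j)$ with centres isomorphic to $Z_j$, with each $d_j\geq 5$, and with the simple groups $G_j=PSL_{d_j}(q_j)$ of strictly increasing orders. These simple groups are mutually orthogonal quotients of the free group $F$ of rank $2$, so $G:=G_1\times\cdots\times G_r$ is also a quotient $F/R$ of $F$. They are perfect, so the K\"unneth formula and Proposition~5.1 give $H_2(G)\cong H$.

For $i=1,2$ choose an epimorphism $\pi_1(D_i)\to F$. Its composition $\theta_i$ with $F\to G$ defines an unramified covering $C_i\to D_i$ with covering group $G$. The quotient $Q$ of $C_1\times C_2$ by the diagonal action of $G$ is an unramified covering of $D_1\times D_2$, with
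\[\pi_1(Q)=\{(x_1,x_2)\in\pi_1(D_1)\times\pi_1(D_2)\mid\theta_1(x_1)=\theta_2(x_2)\}.\]
Since $F$ is free the epimorphisms $\pi_1(D_i)\to F$ split, so $\pi_1(Q)$ retracts onto a copy of
\[P=\{(x_1,x_2)\in F\times F\mid x_1R=x_2R\}.\]
Hence $H_1(P)$ is a direct summand of $H_1(Q)$. Now $P$ is a semidirect product of $R\times 1$ by the diagonal copy of $F$, so
\[H_1(P)\cong R/[F,R]\oplus\Z^2.\]
By Hopf's formula the kernel of the natural map $R/[F,R]\to F/[F,F]$ is isomorphic to $H_2(G)$. The image is free abelian, so this kernel is a direct summand. Thus $H$ is isomorphic to a direct summand of the torsion subgroup of $H_1(Q)$. By the universal coefficient theorem and Poincar\'e duality, this torsion subgroup is isomorphic to that of $H^2(Q)\cong H_2(Q)$, which is a direct summand of $H_2(Q)$. \hfill$\square$

\medskip

The connection with automorphism groups is as follows. The epimorphism $F\to G$ lifts to an epimorphism onto $\tilde G=\prod_jSL_{d_j}(q_j)$, giving unramified coverings $\tilde C_i\to D_i$ with covering group $\tilde G$. The centre $Z(\tilde G)\cong H$, acting on $\tilde C_1$ alone, induces the group of automorphisms of $(\tilde C_1\times\tilde C_2)/\tilde G$ which Jones calls inner in the case of a Beauville surface, and the quotient by this group is $Q$.

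\begin{cor}
For each $g\in{\cal G}$ there is a prime $p$ with the following property. Given any finite abelian $p$-group $H$, there are a subgroup $\Gamma\leq\Mod_g[3]$, a smooth projective surface $Y$ and a holomorphic homotopy equivalence $Y\to\M_\Gamma$ such that $H_2(Y)\cong H_2(\Gamma)$ has a direct summand isomorphic to $H$.
\end{cor}

\noindent{\sl Proof.} Let $\delta$ be the degree of the map $Y_0\to D_1\times D_2$ in Proposition~4.2, and let $p$ be any prime not dividing $\delta$. Take $Q$ as in Proposition~5.2, and let $Y$ be the fibre product of $Y_0$ and $Q$ over $D_1\times D_2$. This is a finite unramified covering of $Y_0$, connected since $\pi_1(Y_0)$ maps onto $\pi_1(D_1\times D_2)$. The monodromy of the family of curves pulled back from $Y_0$ maps $\pi_1(Y)$ isomorphically onto a subgroup $\Gamma\leq\Mod_g[3]$. Since $Y$ and $\M_\Gamma$ are aspherical, the classifying map is a homotopy equivalence.

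The projection $\phi:Y\to Q$ has degree $\delta$, so the transfer $\phi^!:H_2(Q)\to H_2(Y)$, defined by Poincar\'e duality, satisfies $\phi_*\phi^!=\delta$. Multiplication by $\delta$ is an automorphism of the $p$-primary torsion subgroup of $H_2(Q)$. Hence $\phi^!$ embeds this subgroup as a direct summand of the $p$-primary torsion subgroup of $H_2(Y)$, and thus of $H_2(Y)$. \hfill$\square$

\section{Diffeomorphic Kodaira fibrations}

\subsection{Stabilisation}

Let $K$ be a connected aspherical manifold. In this subsection we consider maps $\phi:\Sigma\to K$ which are surjective on fundamental groups, where $\Sigma$ is a closed connected oriented surface of real dimension $2$. Two such maps are {\sl equivalent\/} if they become homotopic after their domains are identified by some orientation-preserving diffeomorphism. A {\sl stabilisation\/} of $\phi$ is obtained by forming the connected sum of $\Sigma$ with a number of tori, and composing $\phi$ with the map which collapses these summands. Up to equivalence, it depends only on its genus and on the equivalence class of $\phi$.

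The next two results are due to Livingston~\cite{Liv} and Zimmermann~\cite{Zim} (see also~\cite[\S6]{DT}). For completeness we recall the topological proofs.

\begin{lemma}
Let $\Sigma'$ be an oriented surface formed from $\Sigma$ by removing two disjoint discs and inserting a tube, and let $\phi':\Sigma'\to K$ agree with $\phi$ outside the tube. Then $\phi'$ is equivalent to a stabilisation of $\phi$.
\end{lemma}

\noindent{\sl Proof.} An embedded arc in $\Sigma$ joining the two discs can be closed up along the tube to give a simple loop $l$ in $\Sigma'$. Pushing one of the discs around a loop in $\Sigma$ replaces this arc with another embedded arc, and changes its homotopy class in $\Sigma$ by that loop. Since $\phi$ is surjective on fundamental groups, we can therefore choose the arc so that $\phi'(l)$ is null-homotopic. The image of a meridian of the tube is also null-homotopic.

The tube and a neighbourhood of the arc thus form a torus with one boundary component, on whose fundamental group $\phi'$ is trivial. Its complement is the complement of a disc in $\Sigma$, and there $\phi'=\phi$. Hence $\phi'$ induces the same homomorphism of fundamental groups as a stabilisation of $\phi$, and since $K$ is aspherical the two maps are homotopic. \hfill$\square$

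\begin{prop}
If $\phi_0:\Sigma_0\to K$ and $\phi_1:\Sigma_1\to K$ are surjective on fundamental groups and represent the same class in $H_2(K)$, then their stabilisations of genus $b$ are equivalent for all sufficiently large $b$.
\end{prop}

\noindent{\sl Proof.} In dimension $2$ oriented bordism coincides with homology, so the two maps extend over a compact oriented $3$-manifold with boundary $\Sigma_1-\Sigma_0$. By forming connected sums we may assume that it is connected. It then has a handle decomposition relative to $\Sigma_0$ consisting of $1$-handles followed by $2$-handles. The level surface between the two sets of handles is obtained from either $\Sigma_0$ or $\Sigma_1$ by inserting tubes. By repeated use of Lemma~6.1, the map on this surface is equivalent to a stabilisation of each $\phi_i$. Further stabilisation preserves the equivalence. \hfill$\square$

\medskip

A stabilisation is constant on an open set, but in the following situation it can be replaced with a holomorphic map.

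\begin{lemma}
Let $A$ be a curve of genus $a\geq 1$, and let $p\geq 2$. For each $b\geq pa$ there are a curve $B_b$ of genus $b$ and a holomorphic map $q_b:B_b\to A$ of degree $p$, surjective on fundamental groups, such that each $q_b$ is equivalent to a stabilisation of $q_{pa}$.
\end{lemma}

\noindent{\sl Proof.} Cut $p$ copies of $A$ along a small arc and join them cyclically. This gives a covering $q_{pa}$ of genus $pa$, branched over the ends of the arc. It is surjective on fundamental groups, since this is true of its restriction to a single sheet.

Given $q_b$, choose a disc in $A$ containing no branch points, cut two of the sheets over it along the lifts of an arc, and rejoin them crosswise. This replaces two discs with an annulus and leaves the map unchanged elsewhere. We obtain a branched covering $q_{b+1}$ of degree $p$ and genus $b+1$, which is equivalent to a stabilisation of $q_b$ by Lemma~6.1. Each of these coverings becomes holomorphic when the complex structure of $A$ is lifted to its domain. \hfill$\square$

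\subsection{Bundles with many deformation classes}

We can now answer Catanese's question.

\begin{thm}
Let $g\in{\cal G}$; in particular, $g$ can be $14$ or any integer $g\geq 74$. For each $N\geq 1$, and for all $b$ sufficiently large in terms of $g$ and $N$, there are Kodaira fibrations $f_j:S_j\to B_j$ for $j=1,\ldots,N$, of fibre genus $g$ and base genus $b$, such that
\begin{itemize}
\item the fibrations $f_j$ are mutually isomorphic as smooth fibre bundles, by diffeomorphisms preserving the orientations of the base and the fibre, and
\item if $i\neq j$ then $S_i$ is deformation equivalent to neither $S_j$ nor $\overline{S_j}$.
\end{itemize}
\end{thm}

\noindent{\sl Proof.} We take $p$, $\Gamma$ and $Y$ as in Corollary~5.3, with
\[H=\Z/p\Z\oplus\Z/p^2\Z\oplus\cdots\oplus\Z/p^N\Z,\]
and we identify $H_2(\Gamma)$ with $H_2(Y)$ and $H^2(Y)$. Let $t_j\in H^2(Y)$ generate the summand of $H$ of order $p^j$.

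Modulo torsion, any ample class on $Y$ is a positive multiple of a class $\lambda$ whose image in the torsion-free quotient of $H^2(Y)$ is primitive. By the Lefschetz theorem on $(1,1)$-classes, $\lambda$ and all torsion classes are first Chern classes of line bundles, and $\lambda$ is ample since ampleness is a numerical property. We have a decomposition
\begin{equation}\label{sum}
H_2(\Gamma)=\langle\lambda\rangle\oplus\langle t_1\rangle\oplus\cdots\oplus\langle t_N\rangle\oplus L
\end{equation}
for some subgroup $L$. Choose $k\geq N$ so large that each of the classes
\[\rho_j=p^k\lambda+p^{j-1}t_j\qquad(j=1,\ldots,N)\]
is the first Chern class of a very ample line bundle. By Bertini's theorem $\rho_j$ is represented by a smooth connected curve $A_j\subset Y$, and by the Lefschetz hyperplane theorem $\pi_1(A_j)$ maps onto $\pi_1(Y)=\Gamma$. In particular $A_j$ has positive genus. The class
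\[\beta=p\rho_j=p^{k+1}\lambda\]
is non-zero and independent of $j$.

For large $b$, let $B_j\to A_j$ be the covering of degree $p$ and genus $b$ given by Lemma~6.3, and let $\mu_j$ be the composition
\[B_j\to A_j\to Y\to\M_\Gamma.\]
This map is holomorphic and surjective on fundamental groups, and it represents $\beta$, so it is non-constant. It therefore classifies a Kodaira fibration $f_j:S_j\to B_j$ with monodromy group $\Gamma$ and class $\beta$.

By Lemma~6.3, each $\mu_j$ is equivalent to a stabilisation of a map which is independent of $b$, is surjective on fundamental groups, and represents $\beta$. Proposition~6.2 shows that $\mu_1,\ldots,\mu_N$ are mutually equivalent if $b$ is sufficiently large. Homotopic maps pull the universal family back to isomorphic oriented smooth bundles, so the first assertion holds.

By~(\ref{sum}), any positive integer dividing $\beta$ in $H_2(\Gamma)$ divides $p^{k+1}$. Since $\beta$ does not depend on $b$, it follows that each $f_j$ is $p$-admissible for large $b$. If $A_j$ maps with degree $m_j$ onto its image $E_j$ in $\M_\Gamma$ then $f_j$ has multiplicity $pm_j$, so
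\[\rho(f_j)=m_j[E_j]=\rho_j.\]
This class is divisible by $p^{j-1}$ since $k\geq N$. It is not divisible by $p^j$, since its component in the summand $\langle t_j\rangle$ of~(\ref{sum}) is non-zero whereas $p^jt_j=0$. Thus $h_p(f_j)=j-1$. These heights are all different, so the second assertion follows from Proposition~3.5. \hfill$\square$

\medskip

Diffeomorphic surfaces have the same fundamental group and Euler number, so we have:

\begin{cor}
For each $g\in{\cal G}$ and each $N\geq 1$ there is a Kodaira fibred surface $S$ of fibre genus $g$ such that the surfaces with the same fundamental group and Euler number as $S$ occupy at least $N$ connected components of the moduli space, no two of these $N$ components being complex conjugates of each other. \hfill$\square$
\end{cor}

\noindent{\bf Remarks. 1.} The first Chern class of a Kodaira fibred surface is the sum of the Euler class of the tangent bundle along the fibres and the pull-back of the Euler class of the base. The diffeomorphisms in Theorem~6.4 therefore preserve the canonical classes.

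\smallskip

\noindent{\bf 2.} The restriction on $g$ is used only in Proposition~4.2; the results of Section~3 apply to every fibre genus. We have not decided whether there are similar examples for the finitely many genera $g\geq 3$ outside $\cal G$.

\end{document}
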